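\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Th}{\widehat{\mathcal{T}}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\ent}{\mathrm{ent}}

\begin{document}
\title{The completion of the pressure metric on the Teichm\"uller space of a bordered surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the completion of the pressure metric on the Teichm\"uller space of every bordered surface $S$. It consists of an explicit family of hyperbolic structures and metric fat graphs carried by subsurfaces, together with a singular set. When $\chi(S)\le-4$, the singular set is an arc, parametrized by the Hausdorff dimension $\delta\in[1/2,1]$, and it is the fixed set of the mapping class group. The moduli space of metric graphs found by Xu is one cell of the completion.
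\end{abstract}

\tableofcontents

\section{Introduction}

The pressure metric goes back to McMullen \cite{Mc2} and Bridgeman \cite{Bri}. Bridgeman, Canary, Labourie and Sambarino \cite{BCLS} extended it to spaces of Anosov representations. On the Teichm\"uller space of a closed surface it is a multiple of the Weil--Petersson metric, whose completion was described by Masur \cite{Mas}.

Let $S$ be a compact connected oriented surface of genus $g$ with $r\ge1$ boundary components and $\chi(S)<0$. Let $\T=\T(S)$ be the space of marked hyperbolic structures on $S$ with geodesic boundary. Xu \cite{Xu} showed that the pressure metric on $\T$ is incomplete. The partial completion constructed there adds the moduli space $\mathcal M_1(\mathbb G)$ of entropy one metrics on a particular fat graph $\mathbb G$. Metrics of pressure type on $\mathcal M_1(\mathbb G)$ were introduced by Pollicott and Sharp \cite{PS}, and studied by Kao \cite{Kao} and by Aougab, Clay and Rieck \cite{ACR}. The last authors found the completion when $\mathbb G$ is a rose, and showed that $\mathrm{Out}(F_n)$ fixes a point in the completion of outer space for $n\ge4$. They also raised the following problem.

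\begin{question}
What is the completion $\Tb$ of $\T$ for the pressure metric?
\end{question}

To state the answer we need some terminology. For $X\in\T$, let $\ell_X$ be the length function on closed curves. Let $h(X)$ be the entropy, which is also the Hausdorff dimension of the limit set, and put $L_X=h(X)\ell_X$. We write $\Mod$ for the mapping class group.

A \textbf{subsurface} is a compact, connected, $\pi_1$-injective surface $Y$ in the interior of $S$ with $\chi(Y)<0$, taken up to isotopy. Annuli count among its complementary components. A \textbf{structure} $y$ on $Y$ is one of the following.
\begin{itemize}
\item A hyperbolic metric for which each boundary curve is a geodesic or a cusp. Then $h(y)$ is its critical exponent and $L_y=h(y)\ell_y$.
\item A fat graph which is a spine of $Y$, with a metric of entropy one. Then $L_y$ is its length function. By convention $h(y)=0$ and $y$ has no cusps.
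\end{itemize}
The structure is \textbf{admissible} if every complementary component of $Y$ either contains a component of $\partial S$ or is an annulus between two cusps. Suppose that a complementary component $Z$ has genus $g_Z$, contains $b_Z\ge1$ components of $\partial S$ and borders $c_Z$ cusps of $y$. We put
\[
k(Z)=2g_Z+b_Z+c_Z-1 .
\]

\begin{definition}\label{def:regular}
An admissible structure $y$ is \textbf{regular} in the following three cases, and \textbf{singular} otherwise.
\begin{enumerate}[(R1)]
\item $h(y)\le1/2$ and all $k(Z)$ vanish.
\item $h(y)>1/2$ and all $k(Z)$ are at most $1$.
\item $h(y)=1$, only one complementary component meets $\partial S$, and it is a pair of pants.
\end{enumerate}
Two admissible structures with the same entropy $\delta>1/2$, on disjoint subsurfaces $Y$ and $W$, are \textbf{partners} if $\delta=1$, or if every component of $S\setminus(Y\cup W)$ contains a component of $\partial S$ or is an annulus between two cusps.
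\end{definition}

The points of $\T$ are regular structures, and so are the entropy one metrics on any spine of $S$.

\begin{maintheorem}
The completion $\Tb$ is the disjoint union of the set of regular structures and a closed set $\Sigma$. The quotient $\Tb/\Mod$ is compact. Moreover:
\begin{enumerate}[(1)]
\item A sequence $X_n\in\T$ converges to a regular structure $y$ on $Y$ if and only if $L_{X_n}(\gamma)\to L_y(\gamma)$ for every $\gamma\in\pi_1Y$.
\item The function $H=\max(h,1/2)$ extends continuously to $\Tb$. For $\delta>1/2$, the set $\Sigma\cap H^{-1}(\delta)$ is the set of singular structures of entropy $\delta$, modulo the equivalence relation generated by partners. The set $\Sigma\cap H^{-1}(1/2)$ is one point, unless $S$ is a one-holed torus. In that case it is a discrete set indexed by the non-peripheral simple closed curves.
\item If $\chi(S)\le-4$, then $H:\Sigma\to[1/2,1]$ is a homeomorphism.
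\item If the metrics on a fat graph $\mathbb G\subset S$ are regular, then a smooth path in $\mathcal M_1(\mathbb G)$ has the same length in $\Tb$ as in the pressure metric of $\mathcal M_1(\mathbb G)$.
\end{enumerate}
\end{maintheorem}

Parts (1) and (4) contain Xu's theorem, for every spine of $S$. Here the pressure metric on $\mathcal M_1(\mathbb G)$ is normalized as in \cite{Xu}; it is called the entropy metric in \cite{ACR}.

\begin{remark}
When $\chi(S)\le-4$, compactness also tells which sequences converge to $\Sigma$. They are those along which $H$ converges and which have no subsequence converging, modulo $\Mod$, to a regular structure. We do not compute the metric induced on $\Sigma$ or on the hyperbolic boundary strata.
\end{remark}

\begin{remark}
Part (2) describes $\Sigma$ for the small surfaces as well. For a pair of pants $\Sigma$ is a point. For a four-holed sphere each level $\delta>1/2$ has one point for each non-peripheral simple closed curve. Part (3) fails for $(g,r)=(2,1)$. There, for $\delta<1$, every structure equivalent to one on a one-holed torus fills a one-holed torus. The boundary curve of that torus has a fixed isotopy class once $\partial S$ is capped off.
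\end{remark}

\begin{corollary}\label{cor}
Let $\chi(S)\le-4$. The fixed set of $\Mod$ in $\Tb$ is the arc $\Sigma$. Every number in $[0,1/2]$ is the limit of $h$ along some sequence converging to the endpoint $\Sigma\cap H^{-1}(1/2)$. In particular, the threshold $1/2$ in (2) cannot be lowered.
\end{corollary}

The idea of the proof is that only the part of a degenerating surface which carries the entropy is visible in the limit. If two disjoint parts carry it, either one can be deformed at no cost while the other holds the Bowen--Margulis measure. This mechanism was found for graphs in \cite{ACR}. For surfaces the entropy is a further parameter. Below $1/2$ it can be changed at no cost, using the collar of a short geodesic (Section \ref{sec:cusp}). Above $1/2$ it is locally Lipschitz (Proposition \ref{prop:H}). This is the origin of the arc.

We use several other known ideas. Blayac, Hamenst\"adt, Marty and Monti \cite{BHMM} bounded pressure lengths through derivatives of length functions, for grafting paths in Hitchin components. Lemma \ref{lem:mass} follows McMullen's method \cite{Mc1} for the continuity of Hausdorff dimension. The asymptotics of the dimension under degeneration to a fixed graph were studied by Dang and Mehmeti \cite{DM} and by Courtois and Guilloux \cite{CG}. Section \ref{sec:graph} needs a version that is uniform as the graph itself degenerates.

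\section{Teichm\"uller space}

\subsection{Nodal surfaces}

Let $\Th$ be the closure of $\T$ in the augmented Teichm\"uller space of the double of $S$. A point $\hat X\in\Th$ is a \textbf{nodal surface}. It is obtained by pinching a system of disjoint simple closed curves, possibly in $\partial S$, and arcs with endpoints on $\partial S$. The nodal surfaces with a given pinched system form a connected \textbf{stratum}. The Weil--Petersson distance of the double is a $\Mod$-invariant metric on $\Th$ \cite{Mas}. The quotient $\Th/\Mod$ is compact, by the symmetric form of Bers' theorem \cite{BS}.

The components of $\hat X$ are its \textbf{pieces}. A piece $V$ may have geodesic boundary, cusps, and spikes left by pinched arcs. Let $h(V)$ be the critical exponent of its Fuchsian group. If the group is elementary, $h(V)$ is $1/2$ in the parabolic case and $0$ otherwise. If it is non-elementary, forgetting the spikes gives a structure on a subsurface, which we also call a piece. Put
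\[
\hat h(\hat X)=\max_V h(V).
\]
A piece is \textbf{critical} if it is non-elementary and attains this maximum.

We recall three facts about a hyperbolic structure $y$. It has $h(y)>1/2$ if it has a cusp, and $h(y)=1$ exactly when all its boundary curves are cusps \cite{Pat}. Its restriction to a proper subsurface has strictly smaller entropy \cite{DOP}. The last fact holds for graphs too.

\begin{lemma}\label{lem:scale}
A structure $y$ on $Y$ is determined by $L_y$. If $L_{X_n}\to L_y$ on $\pi_1Y$, then $h(X_n)\to h(y)$.
\end{lemma}

\begin{proof}
Suppose that $h(X_n)\to\delta$. Take $a,b\in\pi_1Y$ with crossing axes. In any hyperbolic metric
\[
\cosh\tfrac{\ell(ab)}2+\cosh\tfrac{\ell(ab^{-1})}2=2\cosh\tfrac{\ell(a)}2\cosh\tfrac{\ell(b)}2 .
\]
If $\delta=0$, this gives $\max L_y(ab^{\pm1})=L_y(a)+L_y(b)$, which is false for hyperbolic $y$. If $\delta>0$, apply the identity to $a^m,b^m$ and let $m\to\infty$. We get
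\[
e^{P_+/2\delta}+e^{P_-/2\delta}=1,\qquad P_\pm=\lim_m\big(L_y(a^mb^{\pm m})-mL_y(a)-mL_y(b)\big).
\]
For a graph there is no solution, since $\max P_\pm=0$. For hyperbolic $y$ the only solution is $\delta=h(y)$. The same argument shows that $L_y$ determines $h(y)$. It therefore determines the marked length spectrum, and hence $y$.
\end{proof}

\begin{lemma}\label{lem:piece}
Let $\hat X_n\to\hat X$ in $\Th$. Let $y$ be a hyperbolic structure on $Y$ with $h(y)\ge h(V)$ for all non-elementary pieces $V$ of $\hat X$. Suppose that $\phi_n\in\Mod$ and $\ell_{\hat X_n}(\phi_n\gamma)\to\ell_y(\gamma)$ for all $\gamma\in\pi_1Y$. Then, along a subsequence, $\phi_n|_Y$ is constant and $\phi_ny$ is a piece of $\hat X$.
\end{lemma}

\begin{proof}
Curves crossing the pinched system become uniformly long, so $\phi_nY$ eventually lies in a piece $V$. Only finitely many embeddings of $Y$ in $V$ keep a given finite filling set of curves below a given length. So $\phi_n|_Y$ is constant along a subsequence, and $\phi_ny$ is a restriction of $V$. It is all of $V$, because a proper subsurface has smaller entropy.
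\end{proof}

\subsection{Admissible structures as pieces}

The next proof uses the continuity of $\max(\hat h,1/2)$ on $\Th$. This follows from Lemma \ref{lem:mass}, which does not depend on the present subsection.

\begin{lemma}\label{lem:top}
\begin{enumerate}[(a)]
\item An admissible hyperbolic structure is the only non-elementary piece of some nodal surface, and it is critical there.
\item A nodal surface with a critical piece has an admissible critical piece. Two admissible structures of entropy greater than $1/2$ are partners if and only if they are distinct critical pieces of one nodal surface.
\item Let $y$ be admissible with $h(y)\le1/2$. If $y$ is regular, then in any decomposition of $S$ along arcs and curves in which $Y$ is a piece without cusps, the other pieces are discs. If $y$ is singular, some system of arcs cuts out both $Y$ and an annulus.
\item An admissible $y$ with $h(y)>1/2$ is singular if and only if it has a partner. In case (R2), no nodal surface contains $y$ and a second non-elementary piece.
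\end{enumerate}
\end{lemma}

\begin{proof}
For (a), pinch the cusps of $y$ and a maximal system of arcs in the complement of $Y$.

Next let $\hat h<1$, and consider a non-elementary piece, or a union of two. A complementary component that misses $\partial S$ has all its boundary curves pinched. It must be an annulus, since otherwise it would consist of pieces of entropy $1$. Conversely, two partners can be cut out as in (a). This proves (b) when $\hat h<1$. When $\hat h=1$, take a finite area piece at maximal distance from $\partial S$ in the dual graph. Every other piece is joined to $\partial S$ by a path avoiding it, so it is admissible. The assertion about partners is immediate in this case.

For (c) and (d), let $Z$ be a complementary component meeting $\partial S$. If $Y$ is a piece, the geodesic boundary curves of $y$ in $Z$ can be joined to $\partial S$ by disjoint arcs missing all other pieces. Cutting $Z$ along these arcs leaves a surface $Z'$ whose fundamental group has rank $k(Z)$. Thus the other pieces in $Z$ lie in $Z'$. Conversely, $Z'$ can be separated from $Y$ by arcs and by the cusps of $y$. If $k(Z)\ge1$ and $y$ has no cusps, further arcs cut an annulus out of $Z'$. This proves (c) and the assertion about (R2).

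Suppose that $k(Z)\ge2$ and $1/2<h(y)<1$. Consider the structures on $Z'$ with cusps exactly at the cusps of $y$. Their entropy tends to $1$ as the other boundary curves are pinched. It falls below any number greater than $1/2$ as a maximal system of arcs is pinched. So one of them is a partner of $y$.

Finally let $h(y)=1$. In case (R3) the only possible partner is the pair of pants $Z$, and it is not admissible. If $y$ is singular and two complementary components meet $\partial S$, take a finite area structure on one with $k(Z)\ge2$. If only one meets $\partial S$, then $k(Z)\ge3$. Remove from $Z$ a pair of pants bounded by a curve of $\partial Y$, a curve of $\partial S$ and a third curve, and take a finite area structure on the rest. In both cases we obtain a partner.
\end{proof}

\subsection{Fenchel--Nielsen deformations}

Extend the pinched system of $\hat X$ to a maximal system of curves and arcs. Its double is a pants decomposition. The lengths, together with the twist angles of the interior curves, are coordinates on $\T$. Define the collar of a geodesic of length $\ell$ in the double by $\ell\sinh(\mathrm{width})=c_0$, where $c_0$ is small and fixed. For $X$ near $\hat X$, the \textbf{thin part} is the union of the collars of the pinched system. The \textbf{depth} of a point is its distance from the complementary \textbf{thick part}. The collar of an arc is called a \textbf{strip}.

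\begin{lemma}\label{lem:FN}
Near $\hat X$, each of the following coordinate paths, with $t\in[0,1]$, is realized by piecewise smooth metrics $\mathsf g_t$ on $S$ with $|\dot{\mathsf g}_t|,|\ddot{\mathsf g}_t|\le\omega_t$ pointwise.
\begin{enumerate}[(a)]
\item The coordinates of the unpinched curves and arcs change linearly, by at most $\epsilon\le1$. Then $\omega_t\le C\epsilon$, and $\omega_t$ vanishes on the thin part. It also vanishes on a subsurface bounded by curves of the system, if the coordinates of that subsurface are fixed.
\item A pinched length $\ell$ is multiplied by $e^{-at}$, where $0\le a\le1$. Then $\omega_t\le C$, and $\omega_t\le C\ell$ except at depth at least $\frac12\log(1/\ell)$ in its collar.
\item The twist angle of a pinched curve of length $\ell$ changes by at most $1$. Then $\omega_t\le C\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut the double symmetrically into right-angled hexagons. A hexagon with its collars removed depends smoothly on its three length parameters, also where some of them vanish. This gives the bounds outside the collars. At depth $s$ in a collar the metric is
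\[
ds^2+f^2d\theta^2,\qquad f=\sqrt{c_0^2+\ell^2}\,\cosh s-c_0\sinh s .
\]
The first two derivatives of $\log f$ in $\log\ell$ are $O(\ell^2e^{2s})$. The bounded change of width is absorbed by reparametrizing $s$ near the core. A twist is realized by shearing an annulus of fixed width along the core, on whichever side we choose.
\end{proof}

\section{The pressure metric on $\T(S)$}

Let $m_X$ be the Bowen--Margulis probability measure of $X$. Let $\mu_X$ be the associated geodesic current, scaled so that $L_X(\mu_X)=1$. For a function $f$ on closed curves, let $\langle f\rangle_X$ be the limit, as $T\to\infty$, of the average of $f(\gamma)/\ell_X(\gamma)$ over the closed geodesics of length at most $T$. The renormalized intersection
\[
\mathbf J(X,X')=L_{X'}(\mu_X)=\frac{h(X')}{h(X)}\langle\ell_{X'}\rangle_X
\]
is analytic, is at least $1$, and equals $1$ on the diagonal. The pressure metric is its Hessian along the diagonal, in either variable \cite{BCLS}. We write $d$ for the pressure distance.

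Along a path $X_t$ put $u=1/h(X_t)$. Differentiating $\mathbf J$ gives
\begin{equation}\label{eq:var}
\frac{\dot u}{u}=\langle\dot\ell\rangle,\qquad \|\dot X\|^2=-\frac{\ddot u}{u}+\langle\ddot\ell\rangle .
\end{equation}
These formulas remain valid if $\ell_{X_t}$ and $u$ are multiplied by the same positive function of $t$. They also hold for metric graphs.

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
Let $X_t$, $t\in[0,1]$, be a smooth path.
\begin{enumerate}[(a)]
\item If $|\langle\dot\ell\rangle|\le\epsilon$ and $\langle\ddot\ell\rangle\le\epsilon$, its length is at most $\sqrt{3\epsilon}$.
\item If it is realized by metrics with $|\dot{\mathsf g}_t|,|\ddot{\mathsf g}_t|\le\omega_t$, its length is at most $C(\sup_t\int\omega_t\,dm_{X_t})^{1/2}$.
\item Suppose that $|\dot\ell|\le A\ell$ and $\ddot\ell\le\epsilon\ell$ for all curves, and that $u$ is within $\epsilon u$ of an affine function, where $\epsilon\le1/4$. Then the length is at most $C_A\epsilon^{1/4}$.
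\end{enumerate}
\end{lemma}

\begin{proof}
Integration by parts in \eqref{eq:var} gives
\begin{equation}\label{eq:energy}
\int_0^1\|\dot X\|^2=-\Big[\frac{\dot u}{u}\Big]_0^1-\int_0^1\Big(\frac{\dot u}{u}\Big)^2+\int_0^1\langle\ddot\ell\rangle ,
\end{equation}
and (a) follows.

For (b), let $\gamma$ be geodesic at time $t_0$. Its $\mathsf g_t$-length is at least $\ell_{X_t}(\gamma)$, with equality at $t_0$. So $|\dot\ell|$ and $\ddot\ell$ are at most $\int_\gamma\omega_{t_0}$. Now apply the equidistribution of closed geodesics and (a).

In (c), $u$ is comparable to $u(0)$ and $\ddot u\le\epsilon u$. So $u$ is within $C\epsilon u(0)$ of an affine function, and it becomes concave after subtracting $C\epsilon u(0)t^2$. Its slopes at $\sqrt\epsilon$ and $1-\sqrt\epsilon$ therefore differ by $O(\sqrt\epsilon\,u(0))$. By \eqref{eq:var}, the energy between these times is $O(\sqrt\epsilon)$. The total energy is bounded by \eqref{eq:energy}, so each end interval has length $O(\epsilon^{1/4})$.
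\end{proof}

\subsection{Lower bounds}\label{sec:box}

Let $y$ be a structure on $Y$. Spin the ends of an essential arc of $Y$ around $\partial Y$. In every $X\in\T$ this gives a simple geodesic. Its lifts are disjoint and end at fixed points of peripheral elements of $Y$. Some component of its complement in $Y$ is not simply connected. A lift of that component has a side $c_1$ and is invariant under some $f\neq1$ in $\pi_1Y$. At most two sides share an endpoint. Hence, for large $j$, the sides $c_1$ and $c_2=f^jc_1$ are at positive distance in the universal cover of $y$.

Let $I^-$ and $I^+$ be the disjoint intervals at infinity cut off by $c_1$ and $c_2$. We call the set of geodesics $B=I^-\times I^+$ a \textbf{box} for $y$. Write $\rho(X)$ for the distance from $c_1$ to $c_2$ in $X$, and $\bar\mu_X$ for the restriction of $\mu_X$ to $B$, normalized to mass one.

No lift separates $c_1$ from $c_2$. So the translates of $B$ containing a geodesic are linearly ordered along it. If $aB$ comes after $B$, then $a$ maps the complement of $I^-$ into $I^+$. The elements $a$ with this property form a free semigroup $\Lambda$, generated by the first returns. The first return map to $B$ is the full shift on these generators. We write $[a]=I^-\times aI^+$ for its cylinders.

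Choose a coordinate in which $I^+=[-1,1]$ and the complement of $I^-$ is $(-e^\rho,e^\rho)$. Each $a\in\Lambda$ contracts the Hilbert metric of the larger interval by a factor $e^{-\rho}$. It has no pole there, so $|(\log|a'|)'|\le2/(e^\rho-1)$ on $I^+$. The measure $\bar\mu_X$ is the Gibbs measure of the potential $-r_X$, which has pressure zero. Here $r_X=h(X)\log|(a^{-1})'|$ on the cylinder of a generator $a$. Therefore
\begin{equation}\label{eq:gibbs}
C^{-1}\le e^{L_X(a)}\,\bar\mu_X[a]\le C\qquad(a\in\Lambda).
\end{equation}
The constant depends only on a lower bound for $\rho(X)$, and tends to $1$ as $\rho(X)\to\infty$.

For such full-branch maps, correlations of H\"older functions decay exponentially, with constants depending only on the contraction and distortion \cite{KKM}. So the asymptotic variance $\Var_X(F)$ of a H\"older function $F$ on the shift is bounded in terms of its H\"older norm and a lower bound for $\rho(X)$. The following is a form of the Cram\'er--Rao inequality.

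\begin{lemma}\label{lem:CR}
For a smooth path $X_t$ and a bounded H\"older function $F$ on the shift,
\[
\limsup_{t\to0}\frac{|\bar\mu_{X_t}(F)-\bar\mu_{X_0}(F)|}{|t|}\le\Big(\frac{\Var_{X_0}(F)}{\mu_{X_0}(B)}\Big)^{1/2}\|\dot X_0\| .
\]
\end{lemma}

\begin{proof}
The pressure of $-r_{X_0}+sF$ is $s\bar\mu_{X_0}(F)+\frac{s^2}2\Var_{X_0}(F)+o(s^2)$; see \cite[Chapter 2]{MU}. By the formulas of Abramov and Kac, $\bar\mu_{X_t}$ has entropy $1/\mu_{X_t}(B)$, and $\bar\mu_{X_t}(r_{X_0})=\mathbf J(X_t,X_0)/\mu_{X_t}(B)$. The variational principle, applied to $\bar\mu_{X_t}$, gives
\[
s\big(\bar\mu_{X_t}(F)-\bar\mu_{X_0}(F)\big)\le\frac{s^2}2\Var_{X_0}(F)+o(s^2)+\frac{\mathbf J(X_t,X_0)-1}{\mu_{X_t}(B)} .
\]
The last numerator is $\frac{t^2}2\|\dot X_0\|^2+o(t^2)$. Take $s$ proportional to $t$ and optimize.
\end{proof}

A suitable choice of $F$ isolates the derivative of the entropy.

\begin{lemma}\label{lem:dh}
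Let $X_n$ be a sequence along which $\mu_{X_n}(B)$ is bounded below. Suppose that, in suitable affine coordinates, $I^-$ and $I^+$ converge to disjoint compact intervals. Suppose also that the normalized restrictions $\nu^\pm$ of the Patterson--Sullivan measure to $I^\pm$ converge to measures without atoms. Then $|dh|\le C\|\cdot\|$ at $X_n$, with $C$ independent of $n$.
\end{lemma}

\begin{proof}
Fix $n$ and a path $X_t$ with $X_0=X_n$. The limit points $\eta_t\in I^-$ and $\xi_t\in I^+$ move differentiably, uniformly over the limit set. We may assume that $\xi>\eta$. We have
\[
\bar\mu_{X_t}=C_t\,(\xi_t-\eta_t)^{-2h(X_t)}\,d\nu_t^-\,d\nu_t^+ .
\]
Let $P^\pm$ be the monic quadratic polynomial orthogonal to the affine functions in $L^2(\nu_0^\pm)$. Put
\[
F=(\xi_0-\eta_0)^{1+2h(X_0)}P^-(\eta_0)P^+(\xi_0).
\]
Its H\"older norm is bounded independently of $n$.

By Lemma \ref{lem:CR}, the $\nu_t^\pm$-integral of a fixed Lipschitz function changes by $O(t)$. The integral of $(\xi_0-\eta_0)P^-P^+$ against $\nu_t^-\times\nu_t^+$ is a difference of two products of integrals which vanish at $t=0$. It is therefore $O(t^2)$. Hence, at $t=0$,
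\[
\frac{d}{dt}\bar\mu_{X_t}(F)=-2C_0\iint P^-P^+\Big(\dot h\,(\xi-\eta)\log(\xi-\eta)+h\,(\dot\xi-\dot\eta)\Big)d\nu^-d\nu^+ .
\]
The second term integrates to zero, whatever $\dot\xi$ and $\dot\eta$ are.

If $z,z'$ are the zeros of $P^\pm$, then $\int fP^\pm d\nu^\pm=\int f[z,z',\cdot\,](P^\pm)^2d\nu^\pm$, where the brackets denote the second divided difference. Apply this in both variables. The fourth derivative of $x\log x$ is $2/x^3>0$, so the coefficient of $\dot h$ has modulus at least $c\,\nu^-((P^-)^2)\,\nu^+((P^+)^2)$. This is bounded below, because the limit measures have no atoms. Lemma \ref{lem:CR} finishes the proof.
\end{proof}

\section{Degeneration to a nodal surface}

\subsection{The Bowen--Margulis measure}

We use the following results of Sullivan \cite{Sul1,Sul2} on a non-elementary geometrically finite group. A conformal density has dimension at least the critical exponent. If it charges the conical limit set, the two are equal and it is the Patterson--Sullivan density. That density has no atoms, and its support is the limit set.

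Let $X_n\to\hat X$ with $X_n\in\T$. Choose a base point $x_V$ in the thick part of each piece. Let $\nu^n$ be the Patterson--Sullivan density of $X_n$, and put $N_n=\max_V\|\nu^n_{x_V}\|$. Let $M_n$ be the total mass of the Bowen--Margulis measure built from $\nu^n$.

\begin{lemma}\label{lem:mass}
Suppose that $h(X_n)\to\delta$.
\begin{enumerate}[(a)]
\item $\delta\ge h(V)$ for every non-elementary piece $V$.
\item Let $\delta>0$. A vague limit of $m_{X_n}$ on a piece $V$ vanishes unless $V$ is non-elementary and $h(V)=\delta$. In that case it is a multiple of the Bowen--Margulis measure of $V$.
\item Suppose that $\delta>1/2$, or that $\delta>0$ and no curve is pinched. Then $\delta=\hat h(\hat X)$, the mass $M_n$ is comparable to $N_n^2$, and the points of depth at least $s$ have $m_{X_n}$-measure at most $Ce^{-cs}$. If $\|\nu^n_{x_V}\|=N_n$ for all $n$, then $V$ is critical and $\nu^n_{x_V}/N_n$ converges to its Patterson--Sullivan measure.
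\end{enumerate}
\end{lemma}

\begin{proof}
A limit of $\nu^n_{x_V}/\|\nu^n_{x_V}\|$ is a conformal density of dimension $\delta$ for the group of $V$. This gives (a).

(b) A vague limit is a finite invariant measure. By Poincar\'e recurrence it is carried by geodesics with conical endpoints. If $V$ is non-elementary, the limit density is not a Dirac mass, so $\|\nu^n_{x_V}\|^2\le CM_n$. The vague limit is then a multiple of the measure built from that density. If it is non-zero, the density charges the conical limit set, as required.

If $V$ is elementary, the vague limit can only live on a closed geodesic. Let $f$ generate its group, and take small intervals $I,I'$ around the repelling and attracting points. Conformality gives $\mu_{X_n}(I\times f^jI')\le Ce^{-cj}\mu_{X_n}(I\times I')$, and the last factor is bounded. So the limit vanishes.

(c) Consider the passages of geodesics through the thin part, from one thick point to the next. A passage through a strip has one homotopy type. A passage through the collar of a curve of length $\ell$ is determined by its winding number $j$. Its length is at least $2\log|j|-C$ if it returns to the same side, and is $2\log(1/\ell)+|j|\ell+O(1)$ if it crosses. So there are at most $Ce^{T/2}$ types of length at most $T$, and boundedly many if no curve is pinched.

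By conformality, the rays from a thick point $x$ passing near a thick point $x'$ of the universal cover have $\nu^n_x$-measure at most $CN_ne^{-h(X_n)d(x,x')}$. We sum over the types, using the hypothesis on $\delta$. The rays which begin with a passage of length at least $T$ have measure at most $CN_ne^{-cT}$. In the same way, the points of depth at least $s$ have unnormalized Bowen--Margulis mass at most $CN_n^2e^{-cs}$. In particular $M_n\le CN_n^2$.

Let $V$ attain $N_n$, and let $\nu$ be a limit of $\nu^n_{x_V}/N_n$. The rays which leave $V$ through its boundary form an open set of $\nu$-measure zero. By the estimate on rays, $\nu$ has no atom at a cusp or a spike. So $\nu$ is carried by the conical limit set. A density of positive dimension has no atom at a hyperbolic fixed point, so $V$ is non-elementary. Hence $h(V)=\delta$ and $\nu$ is its Patterson--Sullivan measure. It follows that $M_n\ge cN_n^2$, and all the assertions follow.
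\end{proof}

Parts (a) and (c) show that $\max(\hat h,1/2)$ is continuous on $\Th$. A nodal surface with $\hat h>0$ is of one of two types. We call it \textbf{tight} if $\hat h>1/2$ or no curve is pinched. Otherwise a curve is pinched and $\hat h=1/2$.

\begin{proposition}\label{prop:tight}
If $\hat X$ is tight, all sequences in $\T$ converging to $\hat X$ converge to one point of $\Tb$.
\end{proposition}

\begin{proof}
The depth estimate of Lemma \ref{lem:mass}(c) holds uniformly in a neighbourhood of $\hat X$. By Lemmas \ref{lem:FN}(b) and \ref{lem:upper}(b), dividing a pinched length $\ell$ by at most $e$ costs $O(\ell^c)$, for some $c>0$. These costs form a geometric series.

Take two points whose pinched lengths are less than $\epsilon$ and whose unpinched coordinates differ by at most $\epsilon$. Reduce their pinched lengths to a common value, at cost $O(\epsilon^c)$. If this value is small enough, the twists along pinched curves can be matched at arbitrarily small cost. Matching the remaining coordinates costs $O(\sqrt\epsilon)$.
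\end{proof}

\subsection{Networks}

Let $\mathcal A$ be a set of arcs pinched in $\hat X$, and let $X$ be near $\hat X$. The components of $S\setminus\mathcal A$ are the \textbf{vertices}. In each vertex $v$ we choose either a base point or, if $v$ is an annulus, its core geodesic. A chosen core geodesic is called a \textbf{circle}, and its length is $\ell_v$. Put $\kappa_v=\log(1+1/\ell_v)$ for a circle and $\kappa_v=0$ for a point.

For each $e\in\mathcal A$, join the adjacent points or circles by a geodesic \textbf{edge} crossing $e$ and orthogonal to the circles. Write its length as $D_e+\kappa_v+\kappa_{v'}$. The holonomy of $X$ is determined by the numbers $D_e$ and the vertex data. At a point these data are the group and the directions of the edges. At a circle they are the length and the feet of the edges.

A closed curve not contained in a vertex is a cyclic sequence of edges $e_1,\dots,e_p$ and \textbf{passages} through vertices $v_1,\dots,v_p$. Its holonomy is
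\[
\pm\prod_{i=1}^p\mathrm{diag}(e^{D_{e_i}/2},e^{-D_{e_i}/2})\,M_i ,
\]
where $M_i$ describes the $i$th passage. At a point with trivial group, $|M^{11}|=\sin(\vartheta/2)$, where $\vartheta$ is the angle between the two edges. If a passage runs a distance $x$ along a circle and returns to the same side, then up to signs
\begin{equation}\label{eq:passage}
M=\begin{pmatrix}e^{\kappa_v}\sinh(x/2)&\cosh(x/2)\\ \cosh(x/2)&e^{-\kappa_v}\sinh(x/2)\end{pmatrix}.
\end{equation}
If it crosses the circle, $\sinh$ and $\cosh$ are exchanged.

We call $M$ \textbf{$K$-regular} if all its entries have modulus at most $K|M^{11}|$. Suppose that the entrance of every strip is within $R\ge1$ of the base point, or within $\kappa_v+R$ of the circle. Then all passages are $e^{CR}$-regular. Indeed, prolong the two edges of a passage to infinity. The number $2\log|M^{11}|$ is the distance between the horoballs centred at these ends and passing through the initial and final frames. The geodesic joining the ends runs through both strips, so it passes within $O(R)$ of both frames. Thus $2\log|M^{11}|\ge2\log\|M\|-O(R)$.

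We now allow the data to vary, also over $\mathbb C$.

\begin{lemma}\label{lem:length}
Suppose that all passages are $K$-regular and that $\mathrm{Re}\,D_e\ge2\log(10K)$ for all $e$. Then the complex length of a closed curve is
\[
\sum_{i=1}^p\big(D_{e_i}+2\log M_i^{11}\big)+E,\qquad |E|\le CK^2\sum_{i=1}^pe^{-\mathrm{Re}\,D_{e_i}} .
\]
The term $E$ is holomorphic in the $e^{-D_e}$ and the entries of the $M_i$. For a path with matrix product $P$, put $\lambda=2\log|P^{11}|$. Then $\lambda$ is additive under concatenation up to $O(1)$ per cut, and it is within $O(1)$ of the length if the path is closed.
\end{lemma}

\begin{proof}
Let the matrices act on slopes $z$. Each $M_i$ maps the disc $|z|\le1/2K$ into $|z|\le3K$. Each diagonal matrix multiplies slopes by $e^{-D_e}$. So the product maps the first disc well inside itself, and has a fixed point there which depends holomorphically on the data. Along the orbit of this fixed point, $M_i$ multiplies the first coordinate by $M_i^{11}(1+O(K^2e^{-\mathrm{Re}\,D_{e_{i+1}}}))$. This gives the formula.

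The same argument and its transpose show that $|P^{12}/P^{11}|\le3K$ and $|P^{21}/P^{11}|\le3Ke^{-\mathrm{Re}\,D_{e_1}}$. The assertions about $\lambda$ follow.
\end{proof}

Under these hypotheses every curve that crosses an edge is hyperbolic. A limit of discrete faithful representations is discrete and faithful. So the real deformations below, which keep the vertex groups convex cocompact, stay in $\T$.

\subsection{Pinching a curve when the entropy is at most $1/2$}\label{sec:cusp}

\begin{proposition}\label{prop:cusp}
Suppose that $\hat X$ has a pinched curve and $\hat h(\hat X)=1/2$. Then all sequences $X_n\to\hat X$ with $\liminf h(X_n)>0$ converge to one point of $\Tb$.
\end{proposition}

\begin{proof}
Let $\mathcal A$ consist of all pinched arcs. The pieces with cusps are elementary, so every pinched curve is the core of an annular vertex. Take these curves as circles, and take convergent base points in the other vertices. Then $K$ is bounded and all $D_e$ tend to infinity. Constants below may depend on $\hat X$ and on a lower bound for $h(X_n)$.

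For large $\tau$, let $X_n(\tau)$ be obtained by replacing each $D_e$ by $\min(D_e,\tau)$. By Lemma \ref{lem:length}, $h(X_n(\tau))\ge h(X_n)/2$. We will prove that, for all large $\tau_0$,
\begin{equation}\label{eq:tau}
d(X_n,X_n(\tau_0))\le C\tau_0^{-1/5}.
\end{equation}
This suffices. For fixed $\tau_0$, the holonomy of $X_n(\tau_0)$ converges on each component of the complement of the pinched curves; at the circles this is seen from \eqref{eq:passage}. So $X_n(\tau_0)$ converges to a nodal surface in which only those curves are pinched. This surface is tight, so $X_n(\tau_0)$ is Cauchy. By \eqref{eq:tau}, so is $X_n$. Two sequences can be interleaved, so the limit is unique.

\medskip\noindent\emph{A formula for the entropy.}
We work in $X_n(\tau)$, and $D_e$ now denotes its edge parameters. Let $\mathcal E$ be the set of edges with $D_e=\tau$. Let $h_{\rm cut}$ be the largest entropy of a component of $S$ cut along the corresponding arcs. A \emph{circuit} $c$ is a cyclic sequence of distinct oriented edges, each joined to the next by some passage. There are finitely many circuits. Let $D_c$ and $\kappa_c$ be the sums of the $D_e$ and the $\kappa_v$ along $c$. Put
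\[
h^*=\max\Big(h_{\rm cut},\ \max_{c\ \text{meeting}\ \mathcal E}\frac{\kappa_c}{2\kappa_c+D_c}\Big).
\]
We claim that
\begin{equation}\label{eq:trop}
h^*-\frac C\tau\le h(X_n(\tau))\le h^*+\frac{C\log\tau}{\tau}.
\end{equation}

Go repeatedly around a circuit $c$. At each circle there are at least $e^{\kappa_v}/C$ passages with $x\le1$, and each has $\lambda\le2\kappa_v+C$. The resulting curves have growth rate at least
\[
\frac{\kappa_c-C}{2\kappa_c+D_c+C}.
\]
This proves the lower bound. If $c$ misses $\mathcal E$, this rate is at most $h_{\rm cut}$. So, with $\sigma=\min(h^*,1/2)$, every circuit satisfies
\begin{equation}\label{eq:circuit}
(1-2\sigma)\kappa_c-h^*D_c\le C .
\end{equation}

For the upper bound put $s=h^*+\eta$, where $0<\eta\le1$. We need two estimates.

First, the passages through $v$ between two given edges satisfy
\[
\sum e^{-s\lambda}\le C\eta^{-1}e^{(1-2\sigma)\kappa_v}.
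\]
At a point with non-elementary group, this follows from the uniform bound $Ce^{h_{\rm cut}T}$ on the number of orbit points within distance $T$; the groups converge to a convex cocompact group. At the other points it is clear. At a circle, the returning passages with $x\le1$ contribute at most
\[
C\sum_{j\le C/\ell_v}j^{-2s}\le C\ell_v^{2\sigma-1}\sum_jj^{-1-2\eta}.
\]
The remaining passages contribute at most $C\sum_{j\ge0}e^{-s(2\kappa_v+j\ell_v)}\le Cs^{-1}e^{(1-2s)\kappa_v}$.

Second, consider the loops that start with a given oriented edge, avoid $\mathcal E$, and end with a passage leading back to that edge. They satisfy $\sum e^{-s\lambda}\le C/\eta$. Indeed, those with $\lambda\in[T,T+1]$ can be concatenated freely, because none is a proper initial part of another. Lengths are additive up to $O(1)$ per cut, so there are at most $e^{h_{\rm cut}(T+C)}$ of them.

Now take a closed curve which crosses $\mathcal E$ exactly $j\ge1$ times, and cut it before each crossing. In each segment, successively erase the loop between the first and the last occurrence of an oriented edge. What remains is a closed sequence of at most $Cj$ edges. There are at most $C^j$ such sequences, and each decomposes into circuits. The curve is recovered by choosing a passage and a loop at each remaining edge. By the two estimates and \eqref{eq:circuit}, the sum of $e^{-s\ell}$ over these curves is at most
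\[
\big(C\eta^{-C}e^{-\eta\tau}\big)^j .
\]
This is summable in $j$ when $\eta=C'\log\tau/\tau$ with $C'$ large. The curves missing $\mathcal E$ have growth rate $h_{\rm cut}$. This proves \eqref{eq:trop}.

\medskip\noindent\emph{The length of the path.}
While $\mathcal E$ stays the same, $h_{\rm cut}$ is constant. Then $1/h^*$ is the minimum of a constant and boundedly many affine functions $2+D_c/\kappa_c$ of $\tau$. So $[\tau,2\tau]$ splits into boundedly many intervals, on each of which $u$ is affine up to a relative error $O(\log\tau/\tau)$.

In Lemma \ref{lem:length} the term $E$ is holomorphic in $e^{-\tau}$ on a fixed disc, where it is $O(\ell)$. Hence $|\tau\partial_\tau\ell|\le C\ell$ and $|\tau^2\partial_\tau^2\ell|\le C\tau^2e^{-\tau}\ell$. By Lemma \ref{lem:upper}(c), the path over $[\tau,2\tau]$ has length $O((\log\tau/\tau)^{1/4})$. Summing over $\tau=2^j\tau_0$ gives \eqref{eq:tau}.
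\end{proof}

If $X_n\to\hat X$ and $\liminf h(X_n)>0$, then $\hat h(\hat X)>0$ by Lemma \ref{lem:mass}(c). So $X_n$ converges in $\Tb$ to a point $\iota(\hat X)$ depending only on $\hat X$.

Every $\hat X$ with $\hat h>0$ is the limit of a sequence with $h(X_n)\to\hat h(\hat X)$. In the tight case any sequence will do. In the other case, pinch the curves much faster than the arcs and use Lemma \ref{lem:mass}(a) and (c). A diagonal argument now shows that $\iota$ is continuous on $\{\hat h\ge\epsilon\}$ for every $\epsilon>0$.

\subsection{Forgetting the other pieces}

Call a simple closed curve $\alpha$ \textbf{admissible} if every component of $S\setminus\alpha$ contains a component of $\partial S$ other than $\alpha$. Equivalently, $\alpha$ is pinched in some nodal surface with $\hat h=1/2$.

\begin{proposition}\label{prop:forget}
Let $y$ be an admissible hyperbolic structure. Then $\iota$ is constant on the set of nodal surfaces in which $y$ is a critical piece. Let $\alpha$ be an admissible curve. Then $\iota$ is constant on the set of nodal surfaces with $\hat h=1/2$ in which $\alpha$ is pinched.
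\end{proposition}

We denote these values by $\iota(y)$ and $\iota(\alpha)$.

\begin{proof}
We treat $y$. For $\alpha$ the proof is the same, with $\alpha$ in the role of the cusps of $y$ and with all pieces counted as other pieces. Let $\mathcal F$ be the set in question. The map $\iota$ is continuous on $\mathcal F$.

\emph{Step 1.} Consider a path in $\mathcal F$, within one stratum, along which all other non-elementary pieces have entropy less than $h(y)$. We show that $\iota$ is constant on it. Use coordinates for a maximal system containing $\partial Y$. Approximate the path by paths in $\T$ whose pinched coordinates are constant and whose entropy tends uniformly to $h(y)$. By Lemma \ref{lem:FN}(a), the metric changes only in the thick part outside $Y$. The measure of this region tends uniformly to zero, by Lemma \ref{lem:mass}(b). By Lemma \ref{lem:upper}(b), the lengths of the paths tend to zero.

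\emph{Step 2.} Start from any point of $\mathcal F$. If $h(y)=1$, slightly open all pinched curves that are not cusps of $y$. This stays in $\mathcal F$, and by continuity it is enough to treat the opened surfaces. By admissibility, the other pieces now have infinite area. If $h(y)<1$, they have infinite area already.

In another non-elementary piece $V$, choose an arc with endpoints on $\partial S$ that crosses a closed geodesic. Insert a hyperbolic strip of width $t$ along it. Closed geodesics are lengthened by a definite amount per crossing \cite{PT}, so the entropy of $V$ drops strictly for $t>0$. As $t\to\infty$ the arc is pinched. Do this in all such pieces at once. By Step 1 and continuity, $\iota$ does not change. After finitely many repetitions all other pieces are elementary.

Any pinched curve that is not a cusp of $y$ now borders only parabolic pieces. Opening it produces an elementary piece, so it may be opened without changing $\iota$. Likewise we may pinch more arcs. We arrive at a stratum whose pinched system consists of the cusps of $y$ and a maximal system of arcs in the complement of $Y$. By Step 1, $\iota$ is constant on the part of this stratum lying in $\mathcal F$.

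\emph{Step 3.} Any two maximal systems are related by a sequence of moves, each replacing one arc by another \cite{Hat}. Removing the arc in such a move creates a disc, or an annulus around a curve of $\partial Y$. So Step 1 applies to the stratum of the common subsystem. Its closure contains both maximal strata, and $\iota$ takes the same value on them.
\end{proof}

In particular, partners have the same image under $\iota$.

\begin{lemma}\label{lem:limits}
\begin{enumerate}[(a)]
\item If $\ell_{X_n}(\alpha)\to0$ and $0<\liminf h(X_n)\le\limsup h(X_n)\le1/2$, then $\alpha$ is admissible and $X_n\to\iota(\alpha)$.
\item Unless $S$ is a one-holed torus, all the points $\iota(\alpha)$ are equal to one point $*$.
\item If $y$ is a singular hyperbolic structure with $h(y)\le1/2$, then $\iota(y)=*$.
\item If $y$ is an admissible hyperbolic structure and $L_{X_n}\to L_y$ on $\pi_1Y$, then $X_n\to\iota(y)$.
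\end{enumerate}
\end{lemma}

The one-holed torus has no singular structures, so (c) is empty for it.

\begin{proof}
(a) Any subsequence has a further subsequence with $\phi_nX_n\to\hat X$, where $\phi_n\in\Mod$ and $\phi_n\alpha=\beta$ is a fixed pinched curve. By Lemma \ref{lem:mass}(a), $\hat h(\hat X)=1/2$. Then $d(X_n,\iota(\alpha))=d(\phi_nX_n,\iota(\beta))\to0$.

(b) Call disjoint curves $\alpha,\beta$ compatible if each component of $S\setminus(\alpha\cup\beta)$ contains a boundary component other than $\alpha$ and $\beta$. They can then be pinched together with $\hat h=1/2$, so $\iota(\alpha)=\iota(\beta)$.

If $r\ge3$, any two boundary curves are compatible, and each admissible interior curve is compatible with a boundary curve. If $r=2$, each non-separating curve is compatible with both boundary curves, and each admissible separating interior curve is compatible with a non-separating one. If $r=1$ and $g\ge2$, the admissible curves are the non-separating ones. Any two are joined by a chain of disjoint pairs with non-separating union \cite[Theorem 1.1]{Har}.

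(c) By Lemma \ref{lem:top}(c), there are nodal surfaces in which $y$ is the only non-elementary piece and an annular piece has a core $\alpha$ of length $1/n$. They all map to $\iota(y)$. Approximate them by points of $\T$ and apply (a).

(d) By Lemma \ref{lem:scale}, $h(X_n)\to h(y)$. Pass to a subsequence with $\phi_nX_n\to\hat X$. By Lemmas \ref{lem:mass}(a) and \ref{lem:piece}, we may assume that $\phi_ny$ is a fixed piece of $\hat X$. If it is critical, we are done. Otherwise $h(y)<1/2$ and a curve is pinched. Then $y$ is singular by Lemma \ref{lem:top}(c), and we conclude by (a), (b) and (c).
\end{proof}

\section{Degeneration to a metric graph}\label{sec:graph}

Let $y$ be an admissible graph and let $\delta$ be small. Develop the graph with edge lengths divided by $\delta$, and with equal angles at each vertex. This gives a hyperbolic structure $y_\delta$ on $Y$. By Lemma \ref{lem:length}, $\ell_{y_\delta}=(1+O(\delta))L_y/\delta$. We will see that
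\[
\iota(y)=\lim_{\delta\to0}\iota(y_\delta)
\]
exists. If $y$ is singular, this point is $*$ by Lemma \ref{lem:limits}(c).

\begin{proposition}\label{prop:graph}
Suppose that $h_n=h(X_n)\to0$. After passing to a subsequence and applying mapping classes, there are a spine $G$ of $S$, some disjoint cycles of $G$ called circles, and metrics $G_n$ on $G$ with the following properties.
\begin{enumerate}[(a)]
\item $\ell_{X_n}/\ell_{G_n}\to1$ uniformly over all closed curves. The circles have length $o(1/h_n)$. The lengths $D_e$ of the edges off the circles satisfy $h_nD_e\to l_e\in(0,\infty]$.
\item If there is a circle $\alpha$, then $X_n\to\iota(\alpha)$.
\item Otherwise, the core $y$ of some component of the subgraph $\{l_e<\infty\}$ has entropy one for the lengths $l_e$, and $X_n\to\iota(y)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The network.} We may assume that $X_n\to\hat X$, and that $h_n$ times the length of each strip converges in $[0,\infty]$. Let $\mathcal A$ be the set of pinched arcs for which this limit is positive. Remove their strips and the collars of the pinched curves. The remaining components have diameter at most some $R=R_n\ge1$ with $h_nR\to0$. None of them is non-elementary, since two non-commuting loops of length $O(R)$ would give $h_n\ge c/R$. So the vertices are discs and annuli.

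Take a base point in each disc and a circle in each annulus. Then $\ell_v=O(R)$, all passages are $e^{CR}$-regular, and $D_e$ is the length of the strip up to $O(R)$. Let $G_n$ be the graph formed by the circles and by edges of length $D_e$, attached at their feet. Put $D=\min D_e$. Then $h_nD$ is bounded below and $R/D\to0$.

\medskip\noindent\emph{A winding inequality.}
Consider a curve with $p$ edges and graph length $\ell_G$. At each passage along a circle we may add up to $1/\ell_v$ turns. This gives at least $e^{\kappa_v}/2$ choices and adds at most $1$ to the graph length. In the surface, a curve is no longer than its path in the network. Let $\mathsf h$ be the entropy of the surface or of the graph. Repeating the curve with independent choices gives
\[
\sum_i(\kappa_{v_i}-\log2)\le\mathsf h\Big(\ell_G+p+2\sum_i\kappa_{v_i}\Big).
\]
If $\mathsf h\le1/4$, it follows that
\begin{equation}\label{eq:wind}
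\sum_i\kappa_{v_i}\le2p+2\mathsf h\,\ell_G .
\end{equation}

\medskip\noindent\emph{Expanding.}
Multiply the $D_e$, the $\ell_v$ and the distances between feet by $t$, and keep the angles at the points fixed. Let $\ell_t$ be the resulting complex length, and put $\kappa_v(t)=\log(1+1/(t\ell_v))$. Take $|t|\ge1/2$ and $|\arg t|\le\pi/6$.

By \eqref{eq:passage}, regularity at $t=1$ says that the returning passages have $x\ge e^{-CR}\min(1,\ell_v)$. The same formula then shows that all passages remain $e^{CR}$-regular. It also shows that a passage along a circle has
\[
2\log M^{11}=tx+O(R+\kappa_v(|t|)).
\]
At a point, $2\log M^{11}=O(R)$. Lemma \ref{lem:length} gives
\begin{equation}\label{eq:ray}
|\ell_t-t\ell_{G_n}|\le C\sum_{i=1}^p\big(R+\kappa_{v_i}(|t|)\big).
\end{equation}
We have $p\le\ell_{G_n}/D$ and $\kappa_v(|t|)\le\kappa_v+1$. By \eqref{eq:wind}, the right side is at most $\epsilon_n\ell_{G_n}$, where $\epsilon_n=C(R/D+h_n)\to0$. For a power of a circle there is no error. Taking $t=1$ proves (a).

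By Cauchy's estimates, the first two derivatives of $\ell_t/t$ in $\log t$ are $O(\epsilon_n/t)\ell_{G_n}$. Apply Lemma \ref{lem:upper}(a) on dyadic intervals. The whole ray $t\ge1$ has length $O(\sqrt{\epsilon_n})$.

\medskip\noindent\emph{Changing the vertex data.}
Fix $n$ and a very large $t$. Move the angles linearly to standard values, independent of $n$, in the same cyclic order. On each circle, move the distinct feet linearly to evenly spaced positions. We keep their cyclic order, and keep together any feet that coincide from opposite sides. Let $a\in[0,1]$ be the parameter.

For each passage along a circle, $x$ is either identically zero or positive for all $a$. Hence \eqref{eq:ray} holds, with constants depending on $n$, for $a$ in a complex neighbourhood of $[0,1]$ independent of $t$. As $t\to\infty$, the function $\ell_t/t$ and its derivatives in $a$ converge to those of the graph length, uniformly relative to $\ell_{G_n}$. The graph length is affine in $a$, with derivative $O(pR)=O(R/D)\ell_{G_n}$. For large $t$ this step therefore costs $O(\sqrt{R/D})$. The new graph metric $G'_n$ satisfies $\ell_{G'_n}/\ell_{G_n}\to1$ uniformly, so its entropy is $(1+o(1))h_n$.

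\medskip\noindent\emph{Contracting.}
With standard vertex data, the returning passages have $x\ge c\ell_v$. So the regularity constant is bounded at every scale, and \eqref{eq:ray} holds for $G'_n$ with $R=1$ as long as $|t|D$ is large. Fix a small $\delta>0$ and decrease $t$ to $h_n/\delta$. Applying \eqref{eq:wind} to the graph $tG'_n$, we find
\[
|\ell_t/t-\ell_{G'_n}|\le C\Big(\frac1{|t|D}+\frac{h_n}{|t|}\Big)\ell_{G'_n}\le C'\frac{h_n}{|t|}\,\ell_{G'_n}.
\]
As before, this part of the ray has length $O(\sqrt\delta)$. Let $X'_n$ be its endpoint. For large $n$ we have
\begin{equation}\label{eq:down}
d(X_n,X'_n)\le C\sqrt\delta,\qquad h(X'_n)=\delta(1+O(\delta)),
\end{equation}
where the constants do not depend on $\delta$.

\medskip\noindent\emph{Conclusion.}
If there is a circle $\alpha$, then $\ell_{X'_n}(\alpha)=h_n\ell_v/\delta\to0$. By Lemma \ref{lem:limits}(a), $X'_n\to\iota(\alpha)$. Letting $\delta\to0$ in \eqref{eq:down} proves (b).

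Suppose that there is no circle. Each component of $\{l_e<\infty\}$ which is not a tree has a core $y$, and $Y$ is cut out by arcs. Choose the standard angles so that the edges of each core make equal angles at every vertex, including the bivalent ones. Place the other edges in between. Then $\ell_{X'_n}\to\ell_{y_\delta}$ on each core. The curves which cross an edge with $l_e=\infty$ become uniformly long, and no curve becomes short.

Apply Lemma \ref{lem:mass} to nodal limits of $X'_n$ modulo $\Mod$. They have no pinched curves, and each of their pieces comes from a component of $\{l_e<\infty\}$. So $h(X'_n)$ tends to the largest of the $h(y_\delta)$. By Lemma \ref{lem:limits}(d), $X'_n\to\iota(y_\delta)$ for a core attaining this maximum. By \eqref{eq:down}, $X_n$ converges, to a point within $C\sqrt\delta$ of $\iota(y_\delta)$. Letting $\delta\to0$ also shows that the largest entropy of a core is $1$.

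If some core is of type (R1), it is the only core, by Lemma \ref{lem:top}(c). Otherwise all the points $\iota(y_\delta)$ equal $*$. In both cases (c) follows.
\end{proof}

Every admissible graph $y$ occurs in (c). Extend it to a spine of $S$, multiply its edge lengths by $n$, give the new edges length $n^2$, and develop with fixed angles. So $\iota(y)$ is well defined, and it is the limit of a sequence with $L_{X_n}\to L_y$ on $\pi_1Y$.

\begin{lemma}\label{lem:graphlimit}
Let $y$ be a regular graph, and suppose that $L_{X_n}\to L_y$ on $\pi_1Y$. After passing to a subsequence and applying mapping classes which are the identity on $Y$, case (c) of Proposition \ref{prop:graph} holds with $y$ as the only core. In particular, $X_n\to\iota(y)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:scale}, $h_n\to0$. Apply Proposition \ref{prop:graph}, with mapping classes $\phi_n$. Curves of bounded $L_{X_n}$-length avoid the edges with $l_e=\infty$. So $\phi_nY$ lies in a component $V$ of the rest of $G$.

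This component contains no circle. Otherwise we could insert up to $1/(h_n\ell_v)$ turns into a closed path of length $O(1/h_n)$, and the entropy of $G_n$ would be much larger than $h_n$. So $V$ is a metric graph of entropy at most one for the lengths $l_e$. As in Lemma \ref{lem:piece}, $\phi_n|_Y$ is constant along a subsequence, and $\phi_ny$ is the core of $V$. By Lemma \ref{lem:top}(c), the other components are trees. Finally, replace $\phi_n$ by $\phi_1^{-1}\phi_n$.
\end{proof}

\section{Proof of main results}

Let $\Sigma$ be the set of the points $\iota(\alpha)$, for admissible curves $\alpha$, and $\iota(y)$, for singular structures $y$. The last two sections give the following statement.
\begin{quote}
$(\dagger)$ Every sequence in $\T$ has a subsequence which, after applying mapping classes, converges to a point of $\Sigma$ or to $\iota(y)$ with $y$ regular.
\end{quote}
It remains to tell these points apart and to show that there are no others.

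\subsection{Regular points}

\begin{lemma}\label{lem:boxmass}
Let $y$ be regular and let $B$ be a box for $y$. If $L_{X_n}\to L_y$ on $\pi_1Y$, then $\liminf\rho(X_n)>0$ and $\liminf\mu_{X_n}(B)>0$. If $y$ is a graph, then $\rho(X_n)\to\infty$ and $\liminf\mu_{X_n}(B)\ge\mu_y(B)$.
\end{lemma}

\begin{proof}
We may pass to subsequences. We may also apply mapping classes which are the identity on $Y$, since they do not affect these quantities.

Let $y$ be hyperbolic. The endpoints of $c_1$ and $c_2$ converge, which gives the bound on $\rho$. By Lemma \ref{lem:piece}, we may assume that $X_n\to\hat X$ and that $y$ is a piece of $\hat X$. By Lemma \ref{lem:top}, $\hat X$ is tight. Its only non-elementary piece is $y$, except possibly for the pair of pants $Z$ in case (R3).

We claim that $\|\nu^n_{x_Y}\|\ge cN_n$. By Lemma \ref{lem:mass}(c) this is clear unless $Z$ attains $N_n$. In that case, take curves in the thick part of $Z$ parallel to $Z\cap\partial Y$. They bound a compact surface which contains $Y$ and misses $\partial S$. The function $x\mapsto\|\nu^n_x\|$ is positive, with Laplacian $h(h-1)\|\nu_x^n\|\le0$. Its minimum on that surface is attained on the boundary, where it is at least $cN_n$. This proves the claim.

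Any limit of $\nu^n_{x_Y}/N_n$ is a non-zero conformal density for $y$, so it charges the interiors of $I^-$ and $I^+$. Since $M_n\le CN_n^2$, the measure $\mu_{X_n}(B)$ is bounded below.

Now let $y$ be a graph, and use Lemma \ref{lem:graphlimit}. An edge of $y$ separates $c_1$ from $c_2$, and its strip becomes long, so $\rho(X_n)\to\infty$. Code geodesics by edge paths in $G$. Then $\mu_{X_n}$ corresponds to a shift-invariant probability measure $\bar m_n$. By Abramov's formula and Proposition \ref{prop:graph}(a),
\[
\ent(\bar m_n)=(1+o(1))\sum_eh_nD_e\,\bar m_n(e).
\]
Entropy is upper semicontinuous on a finite shift. So any limit $\bar m$ satisfies
\[
\ent(\bar m)\ge\limsup\ent(\bar m_n)\ge\liminf\ent(\bar m_n)\ge\sum_el_e\,\bar m(e),
\]
along the corresponding subsequence. Thus $\bar m$ gives no mass to the edges with $l_e=\infty$, and it is carried by $y$. Since $y$ has entropy one, the variational principle forces equality throughout, and $\bar m$ is the Bowen--Margulis measure of $y$. The $\mu_{X_n}$-measure of a cylinder is its $\bar m_n$-measure divided by $\ent(\bar m_n)$. Hence $\mu_{X_n}\to\mu_y$. The boundary of $B$ is $\mu_y$-null, so the lemma follows.
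\end{proof}

\begin{proposition}\label{prop:regular}
Let $y$ be regular. Then $X_n\to\iota(y)$ if and only if $L_{X_n}\to L_y$ on $\pi_1Y$.
\end{proposition}

\begin{proof}
One direction is given by Lemmas \ref{lem:limits}(d) and \ref{lem:graphlimit}. For the other, consider the sets
\[
U=\{X\in\T:\ |L_X(\gamma)-L_y(\gamma)|\le\epsilon\ \text{ for }\gamma\in\Gamma_0\},
\]
where $\Gamma_0\subset\pi_1Y$ is finite. By Lemma \ref{lem:boxmass}, if $\Gamma_0$ is large and $\epsilon$ is small, then $\rho(X)$ and $\mu_X(B)$ are bounded below on $U$. Suppose that $X_n\to\iota(y)$ but $X_n\notin U$ for such a set $U$.

Take a sequence $X'_n$ with $L_{X'_n}\to L_y$ on $\pi_1Y$. Join $X'_n$ to $X_n$ by paths whose lengths tend to zero. Let $X''_n$ be the first point of the path at which one of the inequalities defining $U$ is an equality.

Let $a\in\Lambda\cap\pi_1Y$ and $j\ge1$. By Lemma \ref{lem:CR}, $\bar\mu_{X''_n}[a^j]-\bar\mu_{X'_n}[a^j]\to0$. By \eqref{eq:gibbs}, $\limsup|L_{X''_n}(a)-L_y(a)|\le C/j$. Hence $L_{X''_n}\to L_y$ on $\Lambda\cap\pi_1Y$.

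Now take any $\gamma\ne1$ in $\pi_1Y$. Choose $a,b\in\Lambda\cap\pi_1Y$ so that $b$ maps the complement of $I^-$ away from the fixed points of $\gamma$, and $a$ maps these fixed points into the interior of $I^+$. Then $a\gamma^jb\in\Lambda$ for all large $j$.

Let $o$ be the midpoint of the common perpendicular of $c_1$ and $c_2$. For $X\in U$, the axis of every $f\in\Lambda$ passes within bounded distance of $o$. So $L_X(f)=h(X)\,d(o,fo)+O(1)$. Since $\gamma$ is a product of elements of $\Lambda\cap\pi_1Y$ and their inverses, $h\,d(o,\gamma o)$ is bounded along $X'_n$ and $X''_n$. We also have
\[
0\le d(o,\gamma^jo)-j\ell(\gamma)\le d(o,\gamma o)+2\log j+C .
\]
Therefore $L(a\gamma^jb)=jL(\gamma)+O(\log j)$ along both sequences, uniformly in $n$. Letting $n\to\infty$ and then $j\to\infty$, we get $L_{X''_n}(\gamma)\to L_y(\gamma)$. This contradicts the choice of $X''_n$.
\end{proof}

\begin{lemma}\label{lem:isolated}
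The map $\iota$ is injective on regular structures. If $y$ is regular, then $\iota(y)$ is not in the closure of $\Sigma$, and it is isolated in its $\Mod$-orbit.
\end{lemma}

\begin{proof}
Fix a closed curve $\gamma_0$ filling $Y$. By Proposition \ref{prop:regular}, there is an open neighbourhood $\mathcal U$ of $\iota(y)$ such that $L_X(\gamma_0)$ is bounded on $\mathcal U\cap\T$.

If $y'$ is admissible and $Y\not\subset Y'$, then $\iota(y')$ is the limit of a sequence with $L_{X_n}(\gamma_0)\to\infty$. This follows from Lemma \ref{lem:top}(a), or for graphs from the construction after Proposition \ref{prop:graph}. The same holds for every $\iota(\alpha)$. So none of these points lies in $\mathcal U$. A point of $\Sigma$ is either some $\iota(\alpha)$, or the common image of two partners, at most one of which contains $Y$. So $\mathcal U$ misses $\Sigma$.

If $y'$ is regular and $\iota(y')=\iota(y)$, then $Y\subset Y'\subset Y$. By Proposition \ref{prop:regular} we get $L_{y'}=L_y$, so $y'=y$.

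If $\phi_n\iota(y)\to\iota(y)$, then eventually $Y\subset\phi_nY$, and hence $Y=\phi_nY$. Proposition \ref{prop:regular} and a diagonal argument give $L_{\phi_ny}\to L_y$. The length spectrum of $y$ is discrete, so $\phi_ny=y$ for large $n$.
\end{proof}

\subsection{Singular points}

\begin{proposition}\label{prop:H}
For each $\epsilon>0$ we have $|dh|\le C_\epsilon\|\cdot\|$ on $\{h\ge1/2+\epsilon\}$. Consequently $H$ is uniformly continuous on $\T$ and extends to $\Tb$.
\end{proposition}

\begin{proof}
Suppose that the bound fails along a sequence $X_n$. We may assume that $X_n\to\hat X$ and that one piece $V$ attains $N_n$ for all $n$. By Lemma \ref{lem:mass}(c), a box for $V$ satisfies the hypotheses of Lemma \ref{lem:dh}. This is a contradiction.
\end{proof}

By construction, $H(\iota(y))=\max(h(y),1/2)$ and $H(\iota(\alpha))=1/2$.

\begin{proposition}\label{prop:classes}
\begin{enumerate}[(a)]
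\item For each $\delta>1/2$ there is $\epsilon>0$ such that $d(\iota(y),\iota(y'))\ge\epsilon$ whenever $y$ and $y'$ are inequivalent singular structures of entropy $\delta$.
\item If $S$ is a one-holed torus, the points $\iota(\alpha)$ for distinct $\alpha$ are uniformly separated.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $\mathcal K$ be the set of nodal surfaces with $\hat h=\delta$ which map into $\Sigma$. It is closed, by Lemma \ref{lem:isolated} and the continuity of $\iota$. The admissible critical pieces of a point of $\mathcal K$ are singular and are partners of one another. So each point of $\mathcal K$ determines an equivalence class. We show that this class is locally constant.

Let $\hat X_n\to\hat X$ in $\mathcal K$, and let $y_n$ be an admissible critical piece of $\hat X_n$. Along a subsequence, the $y_n$ lie on a fixed subsurface $Y$ and have the same cusps. So they have a common partner $w$.

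Take nodal surfaces in which $y_n$ is the only non-elementary piece, and pass to a limit modulo $\Mod$. The limit has an admissible critical piece of entropy $\delta$, and this piece comes from $Y$. By Lemma \ref{lem:piece}, it gives an admissible critical piece $y$ of $\hat X$, lying in $Y$, on which $\ell_{y_n}\to\ell_y$. Next take nodal surfaces in which $y_n$ and $w$ are critical, and again pass to a limit modulo $\Mod$. Lemma \ref{lem:piece} gives a nodal surface in which $y$ and $w$ are both critical. So $y_n$ is equivalent to $y$, through $w$.

Since $\mathcal K/\Mod$ is compact, points of $\mathcal K$ with different classes are at Weil--Petersson distance at least some $\eta>0$. There is $\epsilon>0$ such that every $X\in\T$ within pressure distance $2\epsilon$ of $\Sigma\cap H^{-1}(\delta)$ lies within Weil--Petersson distance $\eta/3$ of $\mathcal K$. Otherwise a limit modulo $\Mod$ would give a regular point in the closure of $\Sigma$. Such an $X$ thus has a well-defined class, which is locally constant in $X$. If $d(\iota(y),\iota(y'))<\epsilon$, a short path between approximations of these points shows that $y$ and $y'$ are equivalent.

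(b) Here there are no singular structures. So in $(\dagger)$ a limit in $\Sigma$ arises only when $L_{X_n}(\alpha)\to0$ for some non-peripheral simple closed curve $\alpha$. By Lemma \ref{lem:isolated}, every $X$ close enough to $\Sigma$ has such a curve with $L_X(\alpha)<1$. Two distinct such curves cross. They cannot both have $L_X<1$, since at a crossing point they generate a free group of entropy at least $\log3$ divided by the larger length. So $\alpha$ is constant along short paths near $\Sigma$.
\end{proof}

\subsection{Proof of Main Theorem}

\noindent\textbf{The completion, and parts (1) and (2).}
Let $X_n$ converge to $q\in\Tb$. By $(\dagger)$, along a subsequence $\phi_nX_n\to q'$, where $q'$ is regular or lies in $\Sigma$. Then $\phi_n^{-1}q'\to q$. The orbit of $q'$ is uniformly discrete, by Lemmas \ref{lem:isolated} and \ref{lem:limits}(b) and Proposition \ref{prop:classes}. So $q$ belongs to this orbit.

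Thus $\Tb$ is the union of the regular points and $\Sigma$. By Lemma \ref{lem:isolated} the union is disjoint and $\Sigma$ is closed. The quotient is compact by $(\dagger)$. Part (1) is Proposition \ref{prop:regular}. Part (2) follows from Propositions \ref{prop:forget}, \ref{prop:H} and \ref{prop:classes} and Lemma \ref{lem:limits}.

\medskip\noindent\textbf{Part (3).}
Let $\chi(S)\le-4$ and fix $\delta\in(1/2,1)$. All structures below have entropy $\delta$. A \emph{handle} is a structure on a one-holed torus. A \emph{boundary pants} is an admissible structure on a pair of pants with two boundary curves parallel to $\partial S$.

We first show that every singular $w$ is equivalent to a handle if $g\ge1$, and to a boundary pants if $g=0$. Take a complementary component $Z$ with $k(Z)\ge2$. There are four cases.
\begin{enumerate}[(i)]
\item If $g_Z\ge1$, a handle in $Z$ is a partner of $w$.
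\item Suppose that $g_Z=0$, and that either $b_Z\ge3$, or $Z$ is a pair of pants with $b_Z=2$ and $c_Z=1$. Then a boundary pants in $Z$ is a partner. If $g\ge1$, case (i) applies to this partner. If $g=0$, then $Z$ borders $w$ along a single curve, so we are always in this case.
\item Otherwise, if $g_Z=0$ and $b_Z=2$, then $c_Z\ge1$. Take as partner a pair of pants $P\subset Z$ with one cusp, facing a cusp of $w$, and with one boundary curve parallel to $\partial S$. Either a complementary component of $P$ has positive genus, or $g=1$ and one of them contains $r-1\ge3$ components of $\partial S$. So (i) or (ii) applies to $P$.
\item If $g_Z=0$ and $b_Z=1$, then $c_Z\ge2$. Take as partner a pair of pants $P\subset Z$ with two cusps, facing cusps of $w$. If (i) does not apply to $P$, there are two possibilities. In the first, $g=2$ and there is one complementary component, with two cusps and $r\ge2$ components of $\partial S$. In the second, $g=1$ and two components share $r\ge4$ components of $\partial S$. Then one of them contains at least three, or both contain two and one of them borders a cusp. So (ii) or (iii) applies to $P$.
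\end{enumerate}

Next we show that these standard structures are all equivalent, by checking generators of the mapping class group as in \cite{Put}.

Let $g=0$, so that $r\ge6$. Any two disjoint boundary pants are partners. The group $\Mod$ acts transitively on the underlying subsurfaces, and is generated by the half-twists $\sigma_1,\dots,\sigma_{r-1}$. Every $\sigma_i$ with $i\ne2$ preserves the pair of pants around the first two boundary components. The half-twist $\sigma_2$ preserves the one around the fourth and fifth. So the common class of these two is invariant, and there is only one class.

Let $g\ge1$. We claim that all handles in a two-holed torus $U\subset S$ have a common partner $w$, without cusps.
\begin{itemize}
\item If a component of $S\setminus U$ has positive genus, take a handle in it.
\item If $S\setminus U$ is connected and planar, then $g=2$ and $r\ge2$. Take a pair of pants in it with one boundary curve in $\partial U$ and one parallel to $\partial S$.
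\item Otherwise $g=1$ and $r\ge4$. Take a boundary pants in $S\setminus U$.
\end{itemize}
In each case, every component of the complement of $w$ and a handle in $U$ meets $\partial S$. This proves the claim.

The pure mapping class group acts transitively on one-holed tori. It is generated by the twists about two curves $a,b$ meeting once, and about further curves each meeting $a\cup b$ in at most one point \cite[\S4.4]{FM}. Each generator maps the torus around $a\cup b$ to one that lies with it in a two-holed torus. So all handles are equivalent.

Thus $\Sigma\cap H^{-1}(\delta)$ is a single point $q_\delta$ for $1/2\le\delta<1$. Let $y$ be singular with $h(y)=1$. We can open one of its cusps so that it stays singular. If two complementary components meet $\partial S$, open a cusp so as to leave unchanged one with $k(Z)\ge2$. If only one does, it has $k(Z)\ge3$, and we open any cusp facing it. By Lemma \ref{lem:limits}(d) and a diagonal argument, $\iota(y)=\lim_{\delta\to1}q_\delta$. So the level $\delta=1$ contains at most one point.

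It follows that $\Mod$ fixes $\Sigma$ pointwise. Since $\Sigma$ is closed and $\Tb/\Mod$ is compact, $\Sigma$ is compact. So $H:\Sigma\to[1/2,1]$ is a continuous bijection, and hence a homeomorphism.

\medskip\noindent\textbf{Part (4).}
Let $y_s$ be a smooth path in $\mathcal M_1(\mathbb G)$.

For the upper bound, extend $\mathbb G$ to a spine of $S$ and fix angles. Give $\mathbb G$ the edge lengths $t((1-a)y_0+ay_s)$, for $a$ near $[0,1]$, and give the other edges length $t^2$. Let $t\to\infty$. By Lemma \ref{lem:length}, $\partial_a^2\ell=o(\ell)$, and $u/t$ converges uniformly to the corresponding function for $\mathbb G$. These functions are concave up to errors tending to zero, so their derivatives converge too. By \eqref{eq:energy}, the energy of the path converges to that of the linear path of graphs. The endpoints converge to $\iota(y_0)$ and $\iota(y_s)$. Hence
\[
d(\iota(y_0),\iota(y_s))\le|s|\,\|\dot y_0\|+o(s).
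\]

For the lower bound, take a box $B$ for $y=y_0$. On the graph, $\bar\mu_y$ is the Bernoulli measure with weights $\pi_a=e^{-L_y(a)}$, where $a$ runs over the generators of $\Lambda$ in $\pi_1Y$. Differentiating $\sum\pi_a=1$ twice gives
\[
\|\dot y_0\|^2=\mu_y(B)\sum_a\pi_a\dot L(a)^2 .
\]
For a finite set $Q$ of generators, put $F=\sum_{a\in Q}\dot L(a)1_{[a]}$ and $v=\sum_{a\in Q}\pi_a\dot L(a)^2$. We may assume that $v>0$. Then $\bar\mu_{y_s}(F)=\bar\mu_y(F)-sv+o(s)$.

Let $X\in\T$ tend to $\iota(y)$. By Proposition \ref{prop:regular} and Lemma \ref{lem:boxmass}, $\rho(X)\to\infty$ and $\liminf\mu_X(B)\ge\mu_y(B)$. By \eqref{eq:gibbs} and the uniform decay of correlations, $\bar\mu_X(F)\to\bar\mu_y(F)$ and $\limsup\Var_X(F)\le v$. Likewise $\bar\mu_X(F)\to\bar\mu_{y_s}(F)$ as $X\to\iota(y_s)$.

By the upper bound, almost shortest paths from $\iota(y_0)$ to $\iota(y_s)$ stay close to $\iota(y_0)$. Lemma \ref{lem:CR} then gives
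\[
d(\iota(y_0),\iota(y_s))\ge(1-o(1))\,|s|\sqrt{\mu_y(B)\,v}.
\]
Let $Q$ exhaust the generators. We conclude that the metric derivative of $s\mapsto\iota(y_s)$ is $\|\dot y_s\|$. This proves (4). \qed

\subsection{Proof of Corollary \ref{cor}}

The group $\Mod$ preserves $\Sigma$ and $H$, so it fixes $\Sigma$ pointwise. It fixes no regular structure. Indeed, a proper subsurface has an infinite orbit, and a structure on $S$ has a finite stabilizer.

Take a one-holed torus in $S$ if $g\ge1$, and a pair of pants around two boundary components if $g=0$. It carries a singular structure $y$ with any prescribed value of $h(y)$ in $[0,1/2]$. We have $\iota(y)=*$, and $\iota(y)$ is the limit of a sequence in $\T$ along which $h$ tends to $h(y)$. \qed

\begin{thebibliography}{99}
\bibitem{ACR} T. Aougab, M. Clay and Y. Rieck, Thermodynamic metrics on outer space, \emph{Ergodic Theory Dynam. Systems} 43 (2023).
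\bibitem{BHMM} P.-L. Blayac, U. Hamenst\"adt, T. Marty and A. E. Monti, Geometry in the Hitchin component, preprint, 2024.
\bibitem{Bri} M. Bridgeman, Hausdorff dimension and the Weil--Petersson extension to quasifuchsian space, \emph{Geom. Topol.} 14 (2010).
\bibitem{BCLS} M. Bridgeman, R. Canary, F. Labourie and A. Sambarino, The pressure metric for Anosov representations, \emph{Geom. Funct. Anal.} 25 (2015).
\bibitem{BS} P. Buser and M. Sepp\"al\"a, Symmetric pants decompositions of Riemann surfaces, \emph{Duke Math. J.} 67 (1992).
\bibitem{CG} G. Courtois and A. Guilloux, Hausdorff dimension, diverging Schottky representations and the infinite dimensional hyperbolic space, arXiv:2410.10266.
\bibitem{DOP} F. Dal'bo, J.-P. Otal and M. Peign\'e, S\'eries de Poincar\'e des groupes g\'eom\'etriquement finis, \emph{Israel J. Math.} 118 (2000).
\bibitem{DM} N.-B. Dang and V. Mehmeti, Variation of the Hausdorff dimension and degenerations of Schottky groups, arXiv:2401.06107.
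\bibitem{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.
\bibitem{Har} J. Harer, Stability of the homology of the mapping class groups of orientable surfaces, \emph{Ann. of Math.} 121 (1985).
\bibitem{Hat} A. Hatcher, On triangulations of surfaces, \emph{Topology Appl.} 40 (1991).
\bibitem{Kao} L.-Y. Kao, Pressure type metrics on spaces of metric graphs, \emph{Geom. Dedicata} 187 (2017).
\bibitem{KKM} A. Korepanov, Z. Kosloff and I. Melbourne, Explicit coupling argument for non-uniformly hyperbolic transformations, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 149 (2019).
\bibitem{Mas} H. Masur, Extension of the Weil--Petersson metric to the boundary of Teichm\"uller space, \emph{Duke Math. J.} 43 (1976).
\bibitem{MU} R. D. Mauldin and M. Urba\'nski, \emph{Graph directed Markov systems}, Cambridge University Press, 2003.
\bibitem{Mc1} C. McMullen, Hausdorff dimension and conformal dynamics I, \emph{J. Differential Geom.} 51 (1999).
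\bibitem{Mc2} C. McMullen, Thermodynamics, dimension and the Weil--Petersson metric, \emph{Invent. Math.} 173 (2008).
\bibitem{PT} A. Papadopoulos and G. Th\'eret, Shortening all the simple closed geodesics on surfaces with boundary, \emph{Proc. Amer. Math. Soc.} 138 (2010).
\bibitem{Pat} S. J. Patterson, The limit set of a Fuchsian group, \emph{Acta Math.} 136 (1976).
\bibitem{PS} M. Pollicott and R. Sharp, A Weil--Petersson type metric on spaces of metric graphs, \emph{Geom. Dedicata} 172 (2014).
\bibitem{Put} A. Putman, A note on the connectivity of certain complexes associated to surfaces, \emph{Enseign. Math.} 54 (2008).
\bibitem{Sul1} D. Sullivan, The density at infinity of a discrete group of hyperbolic motions, \emph{Publ. Math. IH\'ES} 50 (1979).
\bibitem{Sul2} D. Sullivan, Entropy, Hausdorff measures old and new, and limit sets of geometrically finite Kleinian groups, \emph{Acta Math.} 153 (1984).
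\bibitem{Xu} B. Xu, Incompleteness of the pressure metric on the Teichm\"uller space of a bordered surface, \emph{Ergodic Theory Dynam. Systems} 39 (2019).
\end{thebibliography}

\end{document}
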